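\documentclass[12pt,a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\frK}{\mathfrak{K}}

\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmZ}{\mathrm{Z}}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\Per}{\mathbf{Per}}
\newcommand{\Dper}{\bfD^{\mathrm{per}}}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}

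\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Hochschild cohomology and graded centers below the Serre dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}
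\noindent
For a smooth and proper differential graded category in characteristic zero, we prove that the characteristic homomorphism from Hochschild cohomology, formed over the rational numbers, to the graded center is bijective in all degrees below the lower Serre dimension. The bound is sharp. As a consequence, we compute the graded center of the derived category of every smooth projective variety in characteristic zero, in all degrees other than the dimension. In that degree the center is infinite-dimensional, and for complex Calabi--Yau varieties the rank of the characteristic homomorphism counts algebraic cycles. From dimension three on, the first order deformations to which all vector bundles extend are precisely those that come from derivations of the ground field.

\vspace{\baselineskip}
\noindent MSC: 16E40, 14F08, 18G80 (19D55)

\vspace{\baselineskip}
\noindent Keywords: Hochschild cohomology, graded center, Serre dimension, trace, derived category
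\end{abstract}


\section*{Introduction}

An element of the graded center of a derived category is a family of morphisms that makes certain squares commute up to homotopy. A class in Hochschild cohomology carries, in addition, a coherent system of homotopies of all orders. Forgetting these defines the characteristic homomorphism
\[
\HH^t(\bfA)\longrightarrow\rmZ^t_{\gr}(\rmH_\bullet\bfA)
\]
of a differential graded category~$\bfA$, which has been studied by Buchweitz--Flenner~\cite{BF1}, Lowen~\cite{Lowen}, and Linckelmann~\cite{Linckelmann}, among others. Neumann and Szymik~\cite{NS} recognized it as an edge homomorphism in a spectral sequence, and they used the dual numbers and algebraic curves to show that both injectivity and surjectivity can fail.

It has remained unclear when the two sides do agree. Graded centers have been calculated mostly in situations where the indecomposable objects are under control, see Krause--Ye~\cite{KY} and Bobi\'nski~\cite{Bobinski}, for instance. In degree zero one can argue with Orlov's ample sequences~\cite{Orlov}, compare Chen--Ye~\cite{CY}. Briggs and G\'elinas~\cite{BG} describe the image of Hochschild cohomology in the Yoneda algebra of a single generator. We do not know of an earlier calculation of the graded center of the projective plane, even in degree one.

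We show here that, in characteristic zero, all failures begin at the Serre dimension. Let~$A$ be a smooth and proper differential graded algebra over a field~$\frK$ of characteristic zero, and let~$\sigma(A)$ be its lower Serre dimension in the sense of Elagin and Lunts~\cite{EL}. Our main result, Theorem~\ref{thm:main}, says that the characteristic homomorphism is an isomorphism
\[
\HH^t_\bbQ(A)\overset{\cong}{\longrightarrow}\rmZ^t_{\gr}(\Dper_A)
\qquad\text{for all }t<\sigma(A).
\]
The subscript indicates that the Hochschild cochains are only required to be linear over~$\bbQ$. This is unavoidable, since the center does not depend on the ground field, and it makes no difference if~$\frK$ is algebraic over~$\bbQ$. The theorem also covers finite-dimensional Gorenstein algebras and projective Gorenstein schemes. The dual numbers have~$\sigma=0$ and curves have~$\sigma=1$, so that the counterexamples just mentioned start exactly at the bound. The bound can be raised at will by passing to categories of commutative cubes, and in this way every one of the groups~$\HH^t_\bbQ(A)$ becomes part of a graded center (Corollary~\ref{cor:cubes}).

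For a smooth projective variety~$X$ of dimension~$n\geqslant1$ we obtain
\[
\rmZ^t_{\gr}(\Dper_X)\cong
\begin{cases}
\bigoplus_{p+q=t}\Ext^p_X(\Omega^q_{X/\bbQ},\calO_X) & t<n\\
0 & t>n,
\end{cases}
\]
and the center is infinite-dimensional in degree~$n$, see Theorem~\ref{thm:varieties}. The kernel of the usual, $\frK$--linear, characteristic homomorphism turns out to be of an arithmetic nature. For~$n\geqslant3$, its part in degree two is the image of the Kodaira--Spencer map~$\Der(\frK)\to\rmH^1(X;\calT_X)$. In particular, over a number field, every non-trivial first order deformation of such a variety obstructs some vector bundle (Corollary~\ref{cor:bundles}). We do not give an explicit description of the center in degree~$n$. Proposition~\ref{prop:hodge} shows that the Hodge conjecture for a Calabi--Yau variety is equivalent to a formula for the rank of the characteristic homomorphism in that degree.

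The proof has three steps. By Serre duality, a central element of degree~$t$ is a trace function on the twisted endomorphisms~$x\to\Sigma^{-t}Sx$, where~$S$ is the Serre functor. Below the Serre dimension all of these endomorphisms are nilpotent, and we deduce from Thomason's classification of dense subcategories~\cite{Thomason} that \emph{every} trace function is then additive on triangles. It therefore factors through a Grothendieck group. Finally, Goodwillie's theorem~\cite{Goodwillie86} decomposes this group into weights, and only the first weight, which is Hochschild homology, can support a linear function.

The last step relies on ideas of others. The relation between the K-theory of twisted endomorphisms and Hochschild homology is due to Dundas--McCarthy~\cite{DM} and Lindenstrauss--McCarthy~\cite{LM} in the connective case. We remove the connectivity hypothesis with the resolutions of Levy and Sosnilo~\cite{LS}. In geometry, the role of absolute differential forms in infinitesimal K-theory was emphasized by Green and Griffiths~\cite{GG}, and Pridham~\cite{Pridham} has applied Goodwillie's theorem to the semiregularity map.

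The article is organized as follows. Section~\ref{sec:cat} fixes the conventions and states the results that we quote. In Section~\ref{sec:centers} we dualize the problem, and Section~\ref{sec:gauges} introduces the finiteness condition under which we work. Sections~\ref{sec:add} and~\ref{sec:nil} contain the additivity of trace functions and the input from K-theory, respectively. These are combined in the main Section~\ref{sec:main}. Sections~\ref{sec:alg} and~\ref{sec:geo} give the applications to algebra and to algebraic geometry, and Section~\ref{sec:top} uses an example from topology to show that the finiteness condition is needed.


\section{Differential graded categories}\label{sec:cat}

The field~$\frK$ has characteristic zero throughout, and~$V^\vee$ denotes the~$\frK$--linear dual of~$V$. Gradings are as in~\cite{NS}: differentials lower the degree, we write~$V^t=V_{-t}$, and~$(\Sigma V)_n=V_{n-1}$. Our general reference for differential graded (dg) categories is~\cite{Keller:ICM}. They are small, and they are linear over~$\bbQ$ unless~$\frK$ is mentioned.

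If~$\bfA$ is a dg category, then~$\bfD(\bfA)$ is the derived category of right modules, and~$\Per_\bfA$ is a dg category of perfect modules, with homotopy category~$\Dper_\bfA$. The symbol~$\Hom$ refers to morphisms of degree zero in homotopy categories and derived categories. We identify objects with the modules that they represent. The category~$\bfA$ is \emph{pretriangulated} if it has shifts and cones, and it is \emph{idempotent complete} if~$\rmH_0\bfA$ is.

An \emph{autoequivalence} is a dg functor~$F\colon\bfA\to\bfA$ that is a quasi-equivalence. It extends to an equivalence of~$\bfD(\bfA)$, whose inverse we denote by~$F^{-1}$. It is no restriction to ask for an actual dg functor: a cofibrant bimodule acts by a dg functor on h-projective modules. A~$\frK$--linear dg category is \emph{proper} if all~$\rmH_\bullet\bfA(x,y)$ have finite total dimension. A \emph{Serre functor} is then a~$\frK$--linear autoequivalence~$S$ together with an isomorphism
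\[
\bfA(x,Sy)\simeq\bfA(y,x)^\vee
\]
in the derived category of bimodules. For the perfect modules over a smooth and proper dg algebra~$A$ it is given by the derived tensor product with~$A^\vee$.

A sequence of dg categories is \emph{exact} if the perfect derived categories form a Verdier localization sequence, up to direct summands. A \emph{localizing invariant} is a functor to spectra that inverts Morita equivalences and takes exact sequences to fiber sequences. Examples are non-connective K-theory~\cite{Schlichting} and the variants~$\HC$, $\HC^-$, and~$\HP$ of cyclic homology~\cite{Keller:cyclic}, which we always form over~$\bbQ$. Another one is the fiber~$\rmK^{\inf}$ of the Chern character~$\rmK\otimes\bbQ\to\HC^-$. A dg algebra is \emph{connective} if its homology vanishes in negative degrees.

We will use the following two results.

\begin{theorem}[{Thomason~\cite[Lem.~2.2]{Thomason}}]\label{thm:thomason}
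Let~$\calN$ be a strictly full triangulated subcategory of a small triangulated category~$\calT$, and assume that every object of~$\calT$ is a summand of an object of~$\calN$. Then~$\calN$ contains every object whose class in~$\rmK_0(\calT)$ is zero.
\end{theorem}

\begin{theorem}[{Goodwillie~\cite{Goodwillie85,Goodwillie86}, see also~\cite[Sec.~3]{LT}}]\label{thm:goodwillie}
If a homomorphism of connective dg algebras over~$\bbQ$ induces a surjection with nilpotent kernel on~$\rmH_0$, then it induces equivalences on~$\HP$ and on~$\rmK^{\inf}$.
\end{theorem}


\section{Centers and cocenters}\label{sec:centers}

In this section we translate the comparison between Hochschild cohomology and the center into a question about traces. Let~$\bfA$ be a~$\frK$--linear pretriangulated dg category, and let~$\Bbbk$ be either~$\bbQ$ or~$\frK$. The Hochschild cohomology~$\HH^\bullet_\Bbbk(\bfA)$ is the cohomology of the product total complex of
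\[
\prod_{x_0,\dots,x_s}\Hom_\Bbbk(\bfA(x_1,x_0)\otimes_\Bbbk\dots\otimes_\Bbbk\bfA(x_s,x_{s-1}),\bfA(x_s,x_0)),\qquad s\geqslant0.
\]
Let~$\Nat(\Id,\Sigma^t)$ be the space of all natural transformations~$\Id\to\Sigma^t$ of functors on~$\rmH_0\bfA$. The \emph{graded center}~$\rmZ^t_{\gr}(\rmH_\bullet\bfA)$ is the subspace of those that commute with~$\Sigma$ up to the sign~$(-1)^t$. Equivalently, they are natural, with Koszul signs, for morphisms of all degrees. The \emph{characteristic homomorphism} sends a cocycle to its component with~$s=0$. We get
\begin{equation}\label{eq:char}
\HH^t_\frK(\bfA)\longrightarrow\HH^t_\bbQ(\bfA)\longrightarrow\rmZ^t_{\gr}(\rmH_\bullet\bfA)\subseteq\Nat(\Id,\Sigma^t).
\end{equation}
The first arrow is an isomorphism if~$\frK$ is algebraic over~$\bbQ$. Indeed, the multiplication~$\frK\otimes_\bbQ\frK\to\frK$ is then a localization, so that the derived category of~$\frK$--linear bimodules embeds fully faithfully into that of all bimodules.

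Let now~$F$ be an autoequivalence of any pretriangulated dg category~$\bfA$. The \emph{cocenter}~$\rmC(\bfA;F)$ is the quotient of~$\bigoplus_x\Hom(x,Fx)$ by the relations
\begin{equation}\label{eq:cyclic}
[x,hg]=[y,F(g)h]\qquad\text{for }g\colon x\to y\text{ and }h\colon y\to Fx,
\end{equation}
where~$[x,f]$ denotes the class of~$f\colon x\to Fx$. These relations imply that~$[x,f]$ is invariant under isomorphisms and additive on direct sums. Let~$\HH^\Bbbk_\bullet(\bfA;F)$ be the Hochschild homology with coefficients in the bimodule~$\bfA_F(x,y)=\bfA(x,Fy)$. It is the homology of the direct sum total complex of
\[
\bigoplus_{x_0,\dots,x_s}\bfA_F(x_0,x_s)\otimes_\Bbbk\bfA(x_1,x_0)\otimes_\Bbbk\dots\otimes_\Bbbk\bfA(x_s,x_{s-1}).
\]
The inclusion of the terms with~$s=0$ induces the \emph{trace}
\[
\tr\colon\rmC(\bfA;F)\longrightarrow\HH_0^\Bbbk(\bfA;F).
\]
If~$\bfA$ and~$F$ are~$\frK$--linear, then so is the trace, with~$\frK$ acting on the coefficients.

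\begin{proposition}\label{prop:dual}
Let~$\bfA$ be a proper pretriangulated dg category with a Serre functor~$S$, and let~$F=\Sigma^{-t}S$. Then the homomorphism~$\HH^t_\Bbbk(\bfA)\to\Nat(\Id,\Sigma^t)$ is the~$\frK$--linear dual of the trace~$\rmC(\bfA;F)\to\HH_0^\Bbbk(\bfA;F)$. The graded center consists of the linear forms~$\tau$ with~$\tau[\Sigma x,\Sigma f]=-\tau[x,f]$.
\end{proposition}

\begin{proof}
Since~$\bfA$ is proper, the bimodule~$\bfA_F(y,x)^\vee$ is quasi-isomorphic to~$\Sigma^t\bfA(x,y)$. The dual of the Hochschild chain complex with coefficients in~$\bfA_F$ is therefore quasi-isomorphic to the Hochschild cochain complex with coefficients in~$\Sigma^t\bfA$, compatibly with the terms~$s=0$. In particular, a family of morphisms~$\eta_x\colon x\to\Sigma^tx$ is the same thing as a linear form on~$\bigoplus_x\Hom(x,Fx)$. For~$g$ and~$h$ as in~\eqref{eq:cyclic} we have
\[
\langle\eta_x,hg\rangle-\langle\eta_y,F(g)h\rangle=\langle g\eta_x-\eta_yg,h\rangle.
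\]
Thus the family is natural if and only if the form factors through the cocenter. The same calculation, with the Koszul sign, for the isomorphism~$x\to\Sigma x$ of odd degree gives the last statement.
\end{proof}


\section{Connectivity}\label{sec:gauges}

The Serre dimension measures how fast the powers of the Serre functor raise connectivity. We now set up a notion of connectivity that applies to algebras and to schemes alike, and that is stable under the construction in Section~\ref{sec:nil}. It is modeled on the~$c$--structures of Levy and Sosnilo~\cite{LS}.

Let~$\bfA$ be a pretriangulated dg category. A set~$\calL$ of objects defines the classes
\[
\bfD_{\geqslant a}=\{\,M\in\bfD(\bfA)\mid\Hom(\Sigma^jx,M)=0\text{ for all }x\in\calL\text{ and }j<a\,\}.
\]
We call~$\calL$ a \emph{gauge of width}~$d$ if it has the following two properties.
\begin{itemize}
\item[(G1)] For each object~$x$ of~$\bfA$ there is an integer~$a$ such that~$x\in\bfD_{\geqslant-a}$ and~$\Hom(x,\bfD_{\geqslant a})=0$.
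\item[(G2)] Each morphism from an object of~$\bfA$ to a module in~$\bfD_{\geqslant0}$ factors through an object of~$\bfA$ that lies in~$\bfD_{\geqslant-d}$.
\end{itemize}
A \emph{gauge} is a gauge of some finite width. An autoequivalence~$F$ is \emph{bounded} if both~$F$ and~$F^{-1}$ send~$\bfD_{\geqslant0}$ into~$\bfD_{\geqslant-c}$ for some~$c$. It is \emph{contracting} if it is bounded and~$F^r\bfD_{\geqslant0}\subseteq\bfD_{\geqslant1}$ for some~$r\geqslant1$. In that case~(G1) gives, for any two objects~$x$ and~$y$ of~$\bfA$,
\begin{equation}\label{eq:vanishing}
\Hom(x,F^jy)=0\qquad\text{for }j\gg0.
\end{equation}
If~$\bfA$ has a gauge and a bounded Serre functor~$S$, then its \emph{lower Serre dimension} is
\[
\sigma(\bfA)=\sup\{\,a/r\mid r\geqslant1\text{ and }S^r\bfD_{\geqslant0}\subseteq\bfD_{\geqslant a}\,\}.
\]
By definition, the functor~$\Sigma^{-t}S$ is contracting for~$t<\sigma(\bfA)$.

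\begin{proposition}\label{prop:algebras}
Let~$A\neq0$ be a proper dg algebra that is smooth or connective. Then~$\{A\}$ is a gauge on~$\Per_A$, and all autoequivalences are bounded. If there is a Serre functor~$S$, and~$m_r$ is the lowest degree in which~$S^rA$ has homology, then~$\sigma(\Per_A)=\lim m_r/r$.
\end{proposition}

We write~$\sigma(A)$ for this number. The formula shows that it is the lower Serre dimension of Elagin and Lunts~\cite[Def.~5.3]{EL}.

\begin{proof}
Here~$\bfD_{\geqslant a}$ consists of the modules without homology below degree~$a$. Since~$A$ is proper, we have~$A\in\bfD_{\geqslant-b}$ for some~$b$, and~(G1) holds. An autoequivalence~$F$ is bounded because~$F^{\pm1}A$ is perfect.

There is an integer~$c$ such that each~$M\in\bfD_{\geqslant0}$ is a retract, in the derived category, of a semi-free module with generators in degrees~$\geqslant-c$. For connective~$A$ we can take~$c=0$. For smooth~$A$, the diagonal bimodule is a retract of a finitely generated semi-free bimodule~$P$. Then~$M$ is a retract of~$M\otimes_AP$, which is an iterated extension of the free modules~$\Sigma^e\rmH_\bullet M\otimes_\frK A$, with~$e$ running through the degrees of the generators of~$P$. This proves the claim.

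A morphism from a perfect module to a semi-free module factors through a finitely generated semi-free submodule. Hence~(G2) holds with~$d=b+c$. Let~$a_r$ be the largest integer with~$S^r\bfD_{\geqslant0}\subseteq\bfD_{\geqslant a_r}$. The claim gives~$a_r\geqslant m_r-c$, and the module~$\Sigma^bA$ gives~$a_r\leqslant m_r+b$. Since~$a_{r+s}\geqslant a_r+a_s$, the supremum of the numbers~$a_r/r$ is their limit.
\end{proof}

\begin{proposition}\label{prop:schemes}
Let~$X$ be a projective Gorenstein scheme of pure dimension~$n$ over~$\frK$. Then the vector bundles form a gauge on the dg category~$\Per_X$ of perfect complexes, the Serre functor is bounded, and~$\sigma(\Per_X)=n$.
\end{proposition}

\begin{proof}
Every perfect complex is quasi-isomorphic to a bounded complex of vector bundles. Such a complex has no morphisms to~$\bfD_{\geqslant0}$ if it is concentrated in negative homological degrees. It lies in~$\bfD_{\geqslant-n}$ if it is concentrated in non-negative homological degrees, because cohomology vanishes above the dimension. This gives~(G1), and the brutal truncations give~(G2). The Serre functor is the tensor product with~$\Sigma^n\omega_X$, so that~$S\bfD_{\geqslant0}=\bfD_{\geqslant n}$. By~(G1), the classes~$\bfD_{\geqslant a}$ are all different, and the formula follows.
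\end{proof}


\section{Additivity}\label{sec:add}

The relations that define the cocenter do not mention triangles. We will now see that they nevertheless force additivity on triangles when the twist is contracting.

Let~$F$ be an autoequivalence of a pretriangulated dg category~$\bfA$. We define a dg category~$\bfE$ of twisted endomorphisms. Its objects are the pairs~$(x,f)$, where~$f\colon x\to Fx$ is closed of degree zero. The morphisms~$(x,f)\to(y,g)$ are the sums~$u+\epsilon h$, with~$u\in\bfA(x,y)$ and~$h\in\bfA(x,Fy)$, where~$\epsilon$ is a symbol of degree~$-1$. Composition and differential are given by
\begin{align}
(u+\epsilon h)(u'+\epsilon h')&=uu'+\epsilon(hu'+(-1)^{|u|}F(u)h'),\label{eq:product}\\
\delta(u+\epsilon h)&=\delta u+\epsilon(gu-F(u)f-\delta h).\label{eq:differential}
\end{align}
We write~$\bfA[\epsilon]$ for the full subcategory on the objects~$(x,0)$. The forgetful functor~$\bfE\to\bfA$ has the section~$x\mapsto(x,0)$, and there are exact sequences
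\begin{equation}\label{eq:les}
\Hom(x,\Sigma^{-1}Fy)\to\Hom((x,f),(y,g))\to\Hom(x,y)\to\Hom(x,Fy),
\end{equation}
where the last arrow is~$u\mapsto gu-F(u)f$.

The category~$\bfE$ is pretriangulated. The cone of a closed morphism~$u+\epsilon h$ of degree zero is the cone~$y\oplus\Sigma x$ of~$u$, with the twisted endomorphism
\begin{equation}\label{eq:cone}
\begin{pmatrix}g&\pm h\\0&\Sigma f\end{pmatrix}.
\end{equation}
If~$u$ is invertible in~$\rmH_0\bfA$, then this cone is zero in~$\rmH_0\bfE$, by~\eqref{eq:les}. Hence every isomorphism in~$\rmH_0\bfA$ that intertwines~$f$ and~$g$ lifts to an isomorphism in~$\rmH_0\bfE$.

\begin{lemma}\label{lem:idempotent}
If~$\bfA$ is idempotent complete, then so is~$\bfE$.
\end{lemma}

\begin{proof}
Let~$p$ be an idempotent of~$(x,f)$ in~$\rmH_0\bfE$. Its image in~$\rmH_0\bfA$ splits, and it intertwines~$f$ with itself. Up to isomorphism we can therefore assume that~$(x,f)=(x_1,f_1)\oplus(x_2,f_2)$, and that~$p$ has the same image in~$\rmH_0\bfA$ as the projection~$p_1$ onto the first summand. The kernel of~$\rmH_0\bfE\to\rmH_0\bfA$ has square zero. Therefore~$p$ is conjugate to~$p_1$, and it splits.
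\end{proof}

\begin{proposition}\label{prop:additive}
Assume that~$\bfA$ has a gauge and that~$F$ is contracting. Then the inclusion~$\bfA[\epsilon]\subseteq\bfE$ is a Morita equivalence, and~$(x,f)\mapsto[x,f]$ defines a surjective homomorphism
\[
\pi\colon\rmK_0(\rmH_0\bfE)\longrightarrow\rmC(\bfA;F).
\]
\end{proposition}

\begin{proof}
Let~$\calN$ be the strictly full triangulated subcategory of~$\rmH_0\bfE$ generated by the objects~$(z,0)$. Its objects are those that can be reached from zero by finitely often taking the cone of a morphism from an object~$(z,0)$.

We first show that every object is a summand of an object of~$\calN$. The morphism~$f$ is a closed morphism~$(x,f)\to(Fx,Ff)$ in~$\bfE$. Its cone is~$Fx\oplus\Sigma x$ with the twisted endomorphism~$Ff\oplus\Sigma f$. This is the boundary of the map to~$F^2x\oplus\Sigma Fx$ that identifies the summand~$Fx$ with the summand~$\Sigma Fx$. Hence the cone lies in~$\calN$. By the octahedral axiom, so do the cones of the composites
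\[
(x,f)\longrightarrow(Fx,Ff)\longrightarrow\dots\longrightarrow(F^jx,F^jf).
\]
For large~$j$ this composite is zero, by~\eqref{eq:vanishing} and~\eqref{eq:les}, and then~$\Sigma(x,f)$ is a summand of its cone. This proves the claim and the first statement.

Next we show that the class of an object of~$\calN$ in the cocenter is zero. Let~$(y,g)$ be the cone of a morphism~$(z,0)\to(x,f)$, and let~$i\colon x\to y$ be the inclusion. The second row of the matrix~\eqref{eq:cone} for~$g$ vanishes. Thus~$g=F(i)k$ for a closed morphism~$k\colon y\to Fx$ with~$ki=f$. Now~\eqref{eq:cyclic} gives~$[y,g]=[x,f]$, and the claim follows by induction.

Let~$e'\to e\to e''\to\Sigma e'$ be a distinguished triangle in~$\rmH_0\bfE$. By Theorem~\ref{thm:thomason}, the objects~$e\oplus\Sigma e$ and~$e'\oplus\Sigma e\oplus e''$ lie in~$\calN$. Their classes in the cocenter vanish, and this means that~$[e]=[e']+[e'']$. Therefore~$\pi$ is well-defined, and it is surjective by the definition of the cocenter.
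\end{proof}


\section{Nilpotent extensions}\label{sec:nil}

In this section, the symbol~$\rmI$ stands for either of the localizing invariants~$\HP$ and~$\rmK^{\inf}$. We need the following extension of Theorem~\ref{thm:goodwillie}.

\begin{proposition}\label{prop:nil}
If~$F$ is a contracting autoequivalence of a pretriangulated dg category~$\bfA$ with a gauge, then~$\rmI(\bfA[\epsilon])\to\rmI(\bfA)$ is an equivalence.
\end{proposition}

We include a full proof, but claim no originality for its method. The first lemma goes back to Waldhausen~\cite{Waldhausen}, the second is a case of a theorem of Elmanto and Sosnilo~\cite{ES}, and the induction on the width is that of Levy and Sosnilo~\cite{LS}.

Let~$\bfT(\bfA)$ be the dg category with the same objects as~$\bfA$ and with
\[
\bfT(\bfA)(x,y)=\bigoplus_{i\geqslant0}\bfA(x,F^iy).
\]
The composite of~$u\colon x\to F^iy$ and~$v\colon y\to F^jz$ is~$F^i(v)u$. We refer to~$i$ as the \emph{weight}. There is a projection~$\bfT(\bfA)\to\bfA$ onto the weight zero part.

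\begin{lemma}\label{lem:tensor}
If~$\rmI(\bfT(\bfA))\to\rmI(\bfA)$ is an equivalence, then so is~$\rmI(\bfA[\epsilon])\to\rmI(\bfA)$.
\end{lemma}

\begin{proof}
Let~$\bfG$ be the dg category that has two objects~$x_0$ and~$x_1$ for each object~$x$ of~$\bfA$, with
\[
\bfG(x_i,y_i)=\bfA(x,y),\qquad\bfG(x_0,y_1)=\bfA(x,y)\oplus\bfA(x,Fy),\qquad\bfG(x_1,y_0)=0,
\]
and with composition as in~$\bfT(\bfA)$. Let~$c_x$ be the cone of~$(\id,0)\colon x_0\to x_1$. We get a dg functor~$\bfA[\epsilon]\to\Per_\bfG$, $x\mapsto c_x$, by letting~$u$ act diagonally and~$\epsilon h$ as the morphism~$(-1)^{|h|}(0,h)$ from the summand~$\Sigma x_0$ to the summand~$y_1$. It is injective on morphism complexes, and the cokernel is a shift of the cone of the identity of~$\bfA(x,y)$. Hence it is fully faithful on homology. The functor~$\bfG\to\bfT(\bfA)$, $x_i\mapsto x$, annihilates the~$c_x$. We claim that
\begin{equation}\label{eq:kronecker}
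\bfA[\epsilon]\longrightarrow\Per_\bfG\longrightarrow\Per_{\bfT(\bfA)}
\end{equation}
is exact.

The~$\bfG$--module~$M$ with~$M(x_i)=\bfT(\bfA)(x,y)$ is right orthogonal to all shifts of the~$c_x$. Let~$M^j$ be the submodule that consists of the weights~$\leqslant j$ at the objects~$x_1$ and of the weights~$\leqslant j+1$ at the objects~$x_0$. Then~$M^0$ is represented by~$y_1$. For~$j\geqslant1$ and~$z=F^jy$, the quotient~$M^j/M^{j-1}$ is the cokernel of the injection~$\bfG(-,z_0)\to\bfG(-,z_1)$, and so it is quasi-isomorphic to~$c_z$. It follows that~$M$ is the Bousfield localization of~$y_1$ away from the~$c_x$. Since these are compact, the graded morphisms from~$x_1$ to~$y_1$ in the Verdier quotient of~$\Dper_\bfG$ are the homology of~$M(x_1)=\bfT(\bfA)(x,y)$, see~\cite[Thm.~2.1]{Neeman}. The objects~$x_1$ generate that quotient, and the claim follows.

Omitting the summands~$\bfA(x,Fy)$ gives a dg category~$\bfG'$ and, in the same way, an exact sequence~$\bfA\to\Per_{\bfG'}\to\Per_\bfA$. The sequence~\eqref{eq:kronecker} projects onto it. Both~$\bfG$ and~$\bfG'$ are semi-orthogonally glued from two copies of~$\bfA$, so that~$\rmI(\bfG)\to\rmI(\bfG')$ is an equivalence. The lemma follows.
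\end{proof}

\begin{lemma}\label{lem:connective}
Assume that there are an integer~$r$ and a full subcategory~$\bfP$ that generates~$\rmH_0\bfA$ as a triangulated category, such that for all~$x,y\in\bfP$ we have
\[
\rmH_j\bfA(x,F^iy)=0\qquad\text{if }j<0\text{ and }i\geqslant0,\text{ or if }j=0\text{ and }i\geqslant r.
\]
Then~$\rmI(\bfT(\bfA))\to\rmI(\bfA)$ is an equivalence.
\end{lemma}

\begin{proof}
Let~$\bfP'$ be the full subcategory of~$\bfT(\bfA)$ on the objects of~$\bfP$. By Morita invariance, it is enough to consider~$\bfP'\to\bfP$. Let~$R$ be the dg algebra obtained by adjoining a unit to~$\bigoplus_{x,y}\bfP(x,y)$. The functor~$x\mapsto\id_xR$ embeds~$\bfP$ into~$\Per_R$. The quotient of~$R$ by the direct sum of these modules is~$\bbQ$, which is right orthogonal to them. Hence~$\bfP\to\Per_R\to\Per_\bbQ$ is exact. The same applies to~$\bfP'$ and the corresponding algebra~$R'$. By hypothesis, both algebras are connective, and the kernel of the surjection~$\rmH_0R'\to\rmH_0R$ is concentrated in the weights~$1,\dots,r-1$. It is therefore nilpotent, and Theorem~\ref{thm:goodwillie} applies.
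\end{proof}

\begin{lemma}\label{lem:exact}
Let~$\bfA\subseteq\bfW$ be a full inclusion of pretriangulated dg categories, with Drinfeld quotient~$\bfQ$. Let~$F$ be an autoequivalence of~$\bfW$ that restricts to an autoequivalence of~$\bfA$. Then~$\bfT(\bfA)\to\bfT(\bfW)\to\bfT(\bfQ)$ is exact.
\end{lemma}

\begin{proof}
The functor~$F$ acts on~$\bfQ$, and~$\rmH_0\bfQ$ is the Verdier quotient~\cite{Drinfeld}. The first arrow is fully faithful. Given~$y\in\bfW$, consider the cohomological functor
\[
H(x)=\colim_{y\to y'}\Hom(x,y')
\]
on~$\Dper_{\bfT(\bfW)}$. The colimit is taken over the filtered category of morphisms~$y\to y'$ in~$\rmH_0\bfW$ whose cone is isomorphic to an object of~$\bfA$. Since~$F$ is an autoequivalence of the pair, we have~$H(x)=\bigoplus_i\Hom_\bfQ(x,F^iy)$ for~$x\in\bfW$. In particular, the functor~$H$ vanishes on the thick subcategory~$\mathcal S$ generated by~$\bfA$.

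Consider the natural map from~$H(x)$ to the morphisms~$x\to y$ in the Verdier quotient by~$\mathcal S$. It is surjective, because~$H$ inverts morphisms with cone in~$\mathcal S$. It is injective, because a morphism that dies in the quotient factors through an object of~$\mathcal S$. Thus the functor from the quotient to~$\Dper_{\bfT(\bfQ)}$ is fully faithful on the objects of~$\bfW$. These are closed under shifts and generate both sides.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
Choose~$r\geqslant1$ with~$F^r\bfD_{\geqslant0}\subseteq\bfD_{\geqslant1}$. If we replace~$\calL$ by the union of the~$F^{-i}\calL$ for~$0\leqslant i<r$, then~$\bfD_{\geqslant0}$ is replaced by the intersection of the~$F^{-i}\bfD_{\geqslant0}$. This class lies between~$\bfD_{\geqslant0}$ and a shift of it, because~$F$ is bounded. So we still have a gauge, and now, for some~$c$,
\begin{equation}\label{eq:F}
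F\bfD_{\geqslant0}\subseteq\bfD_{\geqslant0},\qquad
F^r\bfD_{\geqslant0}\subseteq\bfD_{\geqslant1},\qquad
F^{-1}\bfD_{\geqslant0}\subseteq\bfD_{\geqslant-c}.
\end{equation}
Assuming~\eqref{eq:F}, we show by induction on the width~$d\geqslant1$ that~$\rmI(\bfT(\bfA))\to\rmI(\bfA)$ is an equivalence. This suffices by Lemma~\ref{lem:tensor}.

Let~$\bfD_{\leqslant a}$ be the left orthogonal of~$\bfD_{\geqslant a+1}$. By~\eqref{eq:F},
\begin{equation}\label{eq:F2}
F^{-1}\bfD_{\leqslant0}\subseteq\bfD_{\leqslant0},\qquad
F^{-r}\bfD_{\leqslant0}\subseteq\bfD_{\leqslant-1},\qquad
F\bfD_{\leqslant0}\subseteq\bfD_{\leqslant c}.
\end{equation}
Every module~$M$ sits in a distinguished triangle
\begin{equation}\label{eq:weight}
M'\longrightarrow M\longrightarrow M''\qquad\text{with }M'\in\bfD_{\leqslant-1}\text{ and }M''\in\bfD_{\geqslant0},
\end{equation}
see~\cite[Thm.~5]{Pauksztello}. The module~$M''$ is obtained by coning off all morphisms from the~$\Sigma^jx$ with~$x\in\calL$ and~$j<0$, and repeating this countably often.

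Fix an infinite cardinal~$\kappa$ that bounds the number of morphisms in~$\rmH_\bullet\bfA$. Consider the modules whose total homology has at most~$\kappa$ elements and that lie in~$\bfD_{\geqslant-a}\cap\bfD_{\leqslant a}$ for some~$a$. They form an essentially small triangulated category. It contains~$\bfA$ by~(G1), it is stable under~$F^{\pm1}$ by~\eqref{eq:F} and~\eqref{eq:F2}, and it is stable under the construction~\eqref{eq:weight}. We realize it by a small pretriangulated dg category~$\bfW$ of h-projective modules that is closed under extension of scalars along~$F$, and we replace~$\bfA$ by its essential image in~$\bfW$. We write~$\bfW_{\geqslant a}$ and~$\bfW_{\leqslant a}$ for the intersections of~$\bfW$ with~$\bfD_{\geqslant a}$ and~$\bfD_{\leqslant a}$.

Let~$\bfP=\bfW_{\geqslant0}\cap\bfW_{\leqslant0}$. The triangles~\eqref{eq:weight} show, by induction on~$b-a$, that each object of~$\bfW_{\geqslant a}\cap\bfW_{\leqslant b}$ is an iterated extension of shifts of objects of~$\bfP$. By~\eqref{eq:F}, Lemma~\ref{lem:connective} applies to~$\bfP\subseteq\bfW$. In view of Lemma~\ref{lem:exact}, it remains to prove the statement for the quotient~$\bfQ$ of~$\bfW$ by~$\bfA$, which we may replace by its pretriangulated hull.

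We claim that
\begin{equation}\label{eq:drop}
\Hom_\bfQ(N,M)=0\qquad\text{for }N\in\bfW_{\leqslant-d}\text{ and }M\in\bfW_{\geqslant0}.
\end{equation}
A morphism in~$\rmH_0\bfQ$ is represented by a morphism~$N\to M_1$ in~$\rmH_0\bfW$, where~$M_1$ is the cone of some~$x\to M$ with~$x\in\bfA$. By~(G2), the latter factors through an object~$y$ of~$\bfA$ that lies in~$\bfD_{\geqslant-d}$. The cone~$M_2$ of~$y\to M$ is an extension of~$\Sigma y$ and~$M$, so that it lies in~$\bfW_{\geqslant1-d}$. The morphism~$M\to M_2$ factors through~$M_1$, and~$M_1\to M_2$ is invertible in~$\rmH_0\bfQ$. Since~$\Hom_\bfW(N,M_2)=0$, the claim follows.

If~$d=1$, then~\eqref{eq:drop} and~\eqref{eq:F} show that Lemma~\ref{lem:connective} applies to the image of~$\bfP$ in~$\bfQ$. If~$d>1$, then we take the objects of~$\bfW_{\leqslant0}$ as the set~$\calL$ for~$\bfQ$. By~\eqref{eq:drop}, the objects of~$\bfW_{\geqslant0}$ lie in~$\bfD(\bfQ)_{\geqslant1-d}$. This gives~(G1), and together with the triangles~\eqref{eq:weight} it gives~(G2) with width~$d-1$. The inclusions~\eqref{eq:F2} imply~\eqref{eq:F} for~$\bfQ$. The induction hypothesis now completes the proof.
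\end{proof}


\section{The characteristic homomorphism}\label{sec:main}

We can now compare the cocenter with Hochschild homology. The main theorem will follow by duality.

\subsection{The trace isomorphism}

The trace factors through the Hochschild homology of the category~$\bfE$ from Section~\ref{sec:add}, for any autoequivalence~$F$. To see this, we regard~$\bfA_F$ as a bimodule over~$\bfE$, and we define a normalized Hochschild cochain~$\phi$ of total degree zero with two components:
\[
\phi^0(x,f)=f\qquad\text{and}\qquad\phi^1(u+\epsilon h)=h.
\]
By~\eqref{eq:differential} and~\eqref{eq:product}, we have
\[
\delta\phi^1(a)+\phi^1(\delta a)=gu-F(u)f,\qquad
\phi^1(aa')=\phi^1(a)u'+(-1)^{|a|}F(u)\phi^1(a')
\]
for morphisms~$a=u+\epsilon h\colon(x,f)\to(y,g)$ and~$a'=u'+\epsilon h'$. These equations say that~$\phi$ is a cocycle. The cap product with~$\phi$, followed by the forgetful functor, is a chain map~$\Phi$ from the Hochschild complex of~$\bfE$ to that of~$\bfA$ with coefficients in~$\bfA_F$. With~$a_i=u_i+\epsilon h_i$, it has the form
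\begin{equation}\label{eq:cap}
\Phi(a_0[a_1|\dots|a_s])=\pm F(u_0)f[u_1|\dots|u_s]\pm F(u_0)h_1[u_2|\dots|u_s],
\end{equation}
where~$(x,f)$ is the source of~$a_0$. It sends the identity of~$(x,f)$ to~$f$. Consequently, the composite
\begin{equation}\label{eq:dennis}
\rmK_0(\rmH_0\bfE)\longrightarrow\HH^\bbQ_0(\bfE)\overset{\Phi}{\longrightarrow}\HH_0^\bbQ(\bfA;F)
\end{equation}
with the Dennis trace sends~$(x,f)$ to~$\tr[x,f]$.

\begin{theorem}\label{thm:trace}
Let~$\bfA$ be an idempotent complete pretriangulated dg category with a gauge. For every contracting autoequivalence~$F$, the trace
\[
\tr\colon\rmC(\bfA;F)\longrightarrow\HH_0^\bbQ(\bfA;F)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
A tilde will denote the kernel of the split surjection induced by~$\bfE\to\bfA$. By Lemma~\ref{lem:idempotent}, the group~$\rmK_0(\bfE)$ is the Grothendieck group of~$\rmH_0\bfE$. Let~$V=\widetilde\rmK_0(\bfE)\otimes\bbQ$. The cocenter is a rational vector space, and~$[x,0]=0$. Proposition~\ref{prop:additive} therefore gives a surjection
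\[
\pi\colon V\longrightarrow\rmC(\bfA;F).
\]

By Propositions~\ref{prop:additive} and~\ref{prop:nil}, the functor~$\bfE\to\bfA$ induces equivalences on~$\rmK^{\inf}$ and~$\HP$. Using the fiber sequence~$\Sigma\HC\to\HC^-\to\HP$, we obtain isomorphisms
\begin{equation}\label{eq:V}
V\cong\widetilde\HC{}^-_0(\bfE)\cong\widetilde\HC_{-1}(\bfE)\cong\widetilde\HC_{-1}(\bfA[\epsilon]).
\end{equation}
The Chern character lifts the Dennis trace, and the composite~$\HC_{-1}\to\HC^-_0\to\HH_0$ is induced by Connes' operator~$\rmB$. By~\eqref{eq:dennis}, the isomorphism~\eqref{eq:V} thus identifies~$\tr\circ\,\pi$ with~$\Phi\rmB$, up to sign.

The complex that computes the cyclic homology of~$\bfA[\epsilon]$ is a direct sum of subcomplexes, according to the number of factors~$\epsilon$. This gives a decomposition~$V=\bigoplus_{i\geqslant1}V_i$. Consider the automorphism~$\theta$ of~$\bfE$ that is given by
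\[
\theta(x,f)=(x,2f)\qquad\text{and}\qquad\theta(u+\epsilon h)=u+2\epsilon h.
\]
It preserves~$\bfA[\epsilon]$, and it acts on~$V_i$ as multiplication by~$2^i$, since~\eqref{eq:V} is natural. On the other hand, we have~$\pi\theta=2\pi$. It follows that~$\pi$ vanishes on~$V_i$ for all~$i\geqslant2$, and that the first of the two arrows
\begin{equation}\label{eq:composite}
V_1\overset{\pi}{\longrightarrow}\rmC(\bfA;F)\overset{\tr}{\longrightarrow}\HH_0^\bbQ(\bfA;F)
\end{equation}
is surjective. It now suffices to show that their composite is bijective.

Over~$\bbQ$, cyclic homology is computed by Connes' complex of cyclic coinvariants~\cite[Thm.~2.1.5]{Loday}. A cyclic word with exactly one factor~$\epsilon h$ has a unique rotation that starts with this factor. Hence the chains~$\epsilon h[u_1|\dots|u_s]$ give an isomorphism~$\HH_{-1}^\bbQ(\bfA;\epsilon\bfA_F)\cong V_1$. On the normalized complex, the operator~$\rmB$ sends such a chain to the signed sum of the rotations of~$\id[\epsilon h|u_1|\dots|u_s]$. On~$\bfA[\epsilon]$ the first term in~\eqref{eq:cap} vanishes, and the second term vanishes unless the factor~$\epsilon h$ comes first. Therefore
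\[
\Phi\rmB(\epsilon h[u_1|\dots|u_s])=\pm h[u_1|\dots|u_s].
\]
Thus~$\Phi\rmB$ is a bijection of normalized Hochschild complexes, of degree one, and the composite~\eqref{eq:composite} is an isomorphism.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let~$\bfA$ be a proper, idempotent complete, pretriangulated dg category over a field~$\frK$ of characteristic zero, with a gauge and a bounded Serre functor. Then the characteristic homomorphism
\[
\HH^t_\bbQ(\bfA)\longrightarrow\rmZ^t_{\gr}(\rmH_\bullet\bfA)
\]
is an isomorphism for all~$t<\sigma(\bfA)$. In these degrees, every natural transformation~$\Id\to\Sigma^t$ on~$\rmH_0\bfA$ belongs to the graded center.

This applies to the perfect modules over a smooth and proper dg algebra, to the perfect complexes over a finite-dimensional Gorenstein algebra, and, with~$\sigma=n$, to the perfect complexes over a projective Gorenstein scheme of pure dimension~$n$.
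\end{theorem}

\begin{proof}
The functor~$F=\Sigma^{-t}S$ is contracting. By Theorem~\ref{thm:trace} and Proposition~\ref{prop:dual}, the homomorphism~$\HH^t_\bbQ(\bfA)\to\Nat(\Id,\Sigma^t)$ is bijective, and it factors through the graded center. The listed categories have Serre functors, and they satisfy the other hypotheses by Propositions~\ref{prop:algebras} and~\ref{prop:schemes}.
\end{proof}

The statement about the spectral sequence of Neumann and Szymik~\cite[Sec.~6.1]{NS} that this amounts to is as follows.

\begin{corollary}\label{cor:algebraic}
If, in addition, the field~$\frK$ is algebraic over~$\bbQ$, then the usual characteristic homomorphism~$\HH^t_\frK(\bfA)\to\rmZ^t_{\gr}(\rmH_\bullet\bfA)$ is bijective for~$t<\sigma(\bfA)$. In this range, all differentials of the characteristic spectral sequence vanish on~$\rmE_2^{0,t}$, and no non-zero class in~$\HH^t_\frK(\bfA)$ has positive filtration.
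\end{corollary}

\begin{proof}
The first arrow in~\eqref{eq:char} is an isomorphism, and the characteristic homomorphism is the edge homomorphism.
\end{proof}

\begin{remark}
The target in Theorem~\ref{thm:main} depends only on the additive category~$\rmH_0\bfA$ and its shift functor. Below the Serre dimension, Hochschild cohomology over~$\bbQ$ can therefore be read off without knowledge of the enhancement, or even of the distinguished triangles. The characteristic was used for Goodwillie's theorem and for the separation of the weights~$V_i$. We make no claim in positive characteristic.
\end{remark}


\section{Modules over algebras}\label{sec:alg}

Let~$A\neq0$ be a smooth and proper dg algebra, or a finite-dimensional Gorenstein algebra. Since Hochschild cohomology is Morita invariant, Theorem~\ref{thm:main} identifies~$\HH^t_\bbQ(A)$ with~$\rmZ^t_{\gr}(\Dper_A)$ for~$t<\sigma(A)$.

\begin{example}
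If~$S^r\cong\Sigma^a$, then~$\sigma(A)=a/r$. For a smooth and proper Calabi--Yau category of dimension three over a number field, the theorem therefore covers the space~$\HH^2$ of first order deformations. The dual numbers have~$\sigma=0$, and their characteristic homomorphism is not surjective in degree~$0$, see~\cite[Sec.~5]{KY} and~\cite[Sec.~7]{NS}. Thus the inequality in the theorem has to be strict.
\end{example}

The restriction on the degree disappears after a stabilization. Let~$Q$ be the path algebra over~$\bbQ$ of the quiver~$\bullet\to\bullet$, and let~$A_N=A\otimes_\bbQ Q^{\otimes N}$. The modules over~$A_N$ are the commutative~$N$--dimensional cubes of~$A$--modules.

\begin{corollary}\label{cor:cubes}
For all integers~$t$ and~$N\geqslant0$ with~$N>3(t-\sigma(A))$, there is an isomorphism~$\HH^t_\bbQ(A)\cong\rmZ^t_{\gr}(\Dper_{A_N})$.
\end{corollary}

\begin{proof}
The algebra~$A_N$ is of the same kind as~$A$. The Serre functor of~$Q$ satisfies~$S^3Q\cong\Sigma Q$, and the dual of a tensor product of proper algebras is the tensor product of the duals. The limit formula in Proposition~\ref{prop:algebras} gives~$\sigma(A_N)=\sigma(A)+N/3>t$. The algebra~$Q$ is smooth and proper with~$\HH^\bullet_\bbQ(Q)=\bbQ$, so that~$\HH^\bullet_\bbQ(A_N)\cong\HH^\bullet_\bbQ(A)$ by the K\"unneth formula. Now apply Theorem~\ref{thm:main}.
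\end{proof}

For instance, let~$A$ be the algebra of dual numbers, or any other symmetric algebra, over a number field. Then a class in~$\HH^t(A)$ is nothing but a natural transformation~$\Id\to\Sigma^t$ on the perfect derived category of~$(3t+1)$--dimensional cubes.


\section{Coherent sheaves over projective varieties}\label{sec:geo}

In this section, the variety~$X$ is smooth, projective, and geometrically connected, of dimension~$n\geqslant1$ over~$\frK$. The category~$\Dper_X$ is its bounded derived category of coherent sheaves. We write~$\calH^jx$ for the cohomology sheaves of a complex~$x$, and~$\HH^\bullet_\Bbbk(X)$ for~$\HH^\bullet_\Bbbk(\Per_X)$, where~$\Bbbk$ is~$\bbQ$ or~$\frK$. In degree~$t$, the functor~$F$ of Proposition~\ref{prop:dual} is the tensor product with~$\Sigma^{n-t}\omega_X$.

By To\"en~\cite[Sec.~8]{Toen}, the Hochschild cohomology is the Yoneda algebra of the diagonal in~$X\times_\Bbbk X$. The cotangent complex of~$X$ over~$\Bbbk$ is the locally free sheaf~$\Omega^1_{X/\Bbbk}$, possibly of infinite rank. The decomposition theorem of Buchweitz and Flenner~\cite{BF2}, which holds for all morphisms of schemes in characteristic zero, thus gives isomorphisms
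\begin{equation}\label{eq:hkr}
\HH^t_\Bbbk(X)\cong\bigoplus_{p+q=t}\Ext^p_X(\Omega^q_{X/\Bbbk},\calO_X).
\end{equation}
They are natural in~$\Bbbk$, and they turn the characteristic homomorphism into the contraction with the exponential of the Atiyah class, up to signs.

\begin{theorem}\label{thm:varieties}
The graded center of~$\Dper_X$ is given by
\[
\rmZ^t_{\gr}(\Dper_X)\cong\bigoplus_{p+q=t}\Ext^p_X(\Omega^q_{X/\bbQ},\calO_X)\qquad\text{for }t<n.
\]
It is infinite-dimensional for~$t=n$, and it is zero for~$t>n$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and~\eqref{eq:hkr}.

Let~$t>n$. By Proposition~\ref{prop:dual}, it is enough to show that the cocenter vanishes. Let~$x\neq0$, and let~$\calH^ax$ be its lowest non-zero cohomology sheaf. Then~$Fx$ has cohomology only in degrees above~$a$, so that every~$f\colon x\to Fx$ factors through~$x\to\tau_{>a}x$. By~\eqref{eq:cyclic}, the class~$[x,f]$ is represented on~$\tau_{>a}x$, which has fewer non-zero cohomology sheaves. By induction, it is zero.

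Let~$t=n$. For each closed point~$p$, choose a trivialization of~$\omega_X$ near~$p$. A morphism~$f\colon x\to x\otimes\omega_X$ then induces an endomorphism of the finite-dimensional space of those sections of~$\calH^jx$ that are supported at~$p$. Let~$\tau_p[x,f]$ be the alternating sum over~$j$ of the traces of these endomorphisms. This is a linear form on the cocenter that changes its sign under the shift, and so it defines a central element. The skyscraper sheaves show that the~$\tau_p$ are linearly independent.
\end{proof}

The central elements~$\tau_p$ are relatives of those that Linckelmann~\cite{Linckelmann} and Krause--Ye~\cite{KY} obtain from Auslander--Reiten triangles. Since~$\HH^n_\frK(X)$ is finite-dimensional, they show that the bound in Corollary~\ref{cor:algebraic} is sharp for every~$X$. For~$n=1$, the last two statements of the theorem recover the failures found in~\cite[Sec.~8]{NS}.

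\begin{example}
If~$\frK$ is algebraic over~$\bbQ$, then the center in degree~$t<n$ is the sum of the groups~$\rmH^p(X;\Lambda^q\calT_X)$ with~$p+q=t$. Over the complex numbers, the derivations of the field contribute as well. For~$n\geqslant2$ we find
\[
\rmZ^1_{\gr}(\Dper_{\bbP^n_\bbC})\cong\mathfrak{sl}_{n+1}(\bbC)\oplus\Der(\bbC).
\]
\end{example}

We turn to the kernel of the usual characteristic homomorphism
\[
\chi^t\colon\HH^t_\frK(X)\longrightarrow\rmZ^t_{\gr}(\Dper_X).
\]
It is governed by the exact sequence
\begin{equation}\label{eq:ks}
0\longrightarrow\Omega^1_{\frK/\bbQ}\otimes_\frK\calO_X\longrightarrow\Omega^1_{X/\bbQ}\longrightarrow\Omega^1_{X/\frK}\longrightarrow0,
\end{equation}
whose connecting homomorphism is the \emph{Kodaira--Spencer map}~$\Der(\frK)\to\rmH^1(X;\calT_X)$.

\begin{corollary}\label{cor:kernel}
If~$X$ is defined over a number field, then~$\chi^t$ is injective for~$t<n$. For any~$X$ of dimension~$n\geqslant3$, the kernel of~$\chi^2$ is the image of the Kodaira--Spencer map.
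\end{corollary}

\begin{proof}
For~$t<n$, the kernel of~$\chi^t$ is the kernel of~$\HH^t_\frK(X)\to\HH^t_\bbQ(X)$. Under~\eqref{eq:hkr}, this map is induced by the surjections~$\Omega^q_{X/\bbQ}\to\Omega^q_{X/\frK}$. They are split if~$X$ is defined over a number field. For~$t=2$, the map is always injective on the summands with~$q=0$ and~$q=2$, and~\eqref{eq:ks} gives the kernel on the summand with~$q=1$.
\end{proof}

\begin{example}
Let~$X$ be a smooth complex quintic threefold. The space~$\HH^2_\bbC(X)=\rmH^1(X;\calT_X)$ has dimension~$101$, and it is spanned by the deformations of the equation. If the coefficients of the equation are algebraic numbers, then~$\chi^2$ is injective. If they are algebraically independent, then~$\chi^2$ is zero.
\end{example}

The next consequence can be stated without any reference to derived categories.

\begin{corollary}\label{cor:bundles}
Let~$n\geqslant3$, and let~$\xi\in\rmH^1(X;\calT_X)$. All vector bundles on~$X$ extend to the first order deformation given by~$\xi$ if and only if~$\xi$ lies in the image of the Kodaira--Spencer map. If~$X$ is defined over a number field, this happens only for~$\xi=0$.
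\end{corollary}

\begin{proof}
The obstruction to extending a vector bundle is the contraction of its Atiyah class with~$\xi$, see~\cite{HT}. Up to sign, this is the value of~$\chi^2(\xi)$ on the bundle. By Corollary~\ref{cor:kernel} and Proposition~\ref{prop:dual}, it suffices to show that the cocenter for~$F=\Sigma^m\omega_X\otimes-$, with~$m=n-2\geqslant1$, is spanned by classes on shifted vector bundles.

Let~$f\colon x\to Fx$ be given, and let~$\calH^bx$ be the highest non-zero cohomology sheaf. By Serre's theorems, for large~$N$ there are a finite sum~$P$ of copies of~$\calO_X(-N)$ and a morphism~$\Sigma^{-b}P\to x$ that is surjective on~$\calH^b$, and we have
\[
\Hom(\Sigma^{-b}P,Fx)=\Hom(P,\calH^{b+m}x\otimes\omega_X)=0.
\]
Then~$f$ factors through the cone~$x'$ of that morphism, and~$[x,f]$ is represented on~$x'$ by~\eqref{eq:cyclic}. If~$x$ is not a shifted sheaf, then~$x'$ has smaller cohomological amplitude. If it is, then~$x'$ is a shift of a syzygy sheaf. Since~$X$ is smooth, we arrive at a shifted vector bundle after finitely many steps.
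\end{proof}

In the remaining degree~$t=n$, the problem is of a different nature.

\begin{proposition}\label{prop:hodge}
Assume that~$\frK=\bbC$ and that~$\omega_X$ is trivial. Then the rank of~$\chi^n$ is the dimension of the subspace of~$\rmH^\bullet(X(\bbC);\bbQ)$ that is spanned by algebraic cycles. Hence the Hodge conjecture holds for~$X$ if and only if this rank is equal to the dimension of the space of all rational Hodge classes.
\end{proposition}

\begin{proof}
Here~$F$ is the identity. By Proposition~\ref{prop:dual}, the rank of~$\chi^n$ is the dimension of the span of the classes~$\tr[x,f]$ in~$\HH_0^\bbC(X)\cong\bigoplus_p\rmH^p(X;\Omega^p_{X/\bbC})$. By~\eqref{eq:dennis}, these classes are additive on the triangles of~$\rmH_0\bfE$. By~\eqref{eq:les}, every morphism that intertwines two endomorphisms lifts to~$\rmH_0\bfE$. Applying this to the truncations of~$x$, we reduce to the case when~$x$ is a sheaf. Its endomorphism~$f$ satisfies a polynomial equation, so that~$x$ has a finite filtration by subsheaves such that~$f$ acts on the subquotients by scalars. The span is therefore that of the classes~$\tr[x,\id]$. These are the Chern characters~\cite[Thm.~4.5]{Caldararu}, which span the same space as the algebraic cycles.
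\end{proof}


\section{Cochains on the three-sphere}\label{sec:top}

We end with an example which shows that properness and a Serre functor do not suffice for Theorem~\ref{thm:main}. Let~$A=\bbQ[x]/(x^2)$, with~$x$ in cohomological degree~$3$. This is a model for the rational cochains on the three-sphere, whose characteristic spectral sequence is displayed in~\cite[Sec.~9]{NS}. The algebra is proper, the set~$\{A\}$ satisfies~(G1), and the Serre functor is~$\Sigma^3$. The formula for~$\sigma$ would give the value~$3$.

\begin{proposition}
For this algebra we have~$\HH^1_\bbQ(A)\neq0$ and~$\rmZ^1_{\gr}(\Dper_A)=0$. In particular, the hypothesis~{\upshape(G2)} cannot be omitted from Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The derivation~$x\mapsto x$ is not inner, and it defines a non-zero class in~$\HH^1_\bbQ(A)$. Let~$R=\bbQ[\zeta]$, with~$\zeta$ in homological degree~$2$ and with zero differential. The derived endomorphism algebra of the~$R$--module~$\bbQ$ is~$A$. Hence~$\Dper_A$ is equivalent to the thick subcategory of~$\bfD(R)$ generated by~$\bbQ$. Since~$R$ is a graded principal ideal domain, each object in it is a finite sum of shifts of the modules~$R/(\zeta^a)$. The graded endomorphisms of~$R/(\zeta^a)$ lie in the cohomological degrees~$0,-2,\dots,2-2a$ and~$3,5,\dots,2a+1$. There are none of degree~$1$, and so every natural transformation~$\Id\to\Sigma$ is zero.
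\end{proof}


\end{document}
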